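\documentclass[reqno,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\WA}{\mr{WA}}
\newcommand{\Sch}{\mr{Sch}}

\begin{document}

\begin{abstract}
For a connected Lie group, we estimate the norm that compactly supported Herz-Schur multipliers need in order to approximate $1$ over a ball in the associated symmetric space. Up to a polynomial factor, it never exceeds the fourth root of the volume of the ball. We find its exact exponential rate in arbitrary real rank, apart from finitely many ways in which each higher rank factor can act on the radical. For a Levi factor $\SL(n,\R)$ and any radical, the fourth root is asymptotically optimal as $n\to\infty$.
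\end{abstract}

\title{Weak amenability and volume growth in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Weak amenability, due to Cowling and Haagerup \cite{CH}, asks that the function $1$ on a locally compact group $G$ be a limit of compactly supported Herz-Schur multipliers of bounded norm. One can ask the same on an open subset $U\subseteq G$. Let $\Lambda(G,U)$ be the infimum of the numbers $C$ such that $1$ can be approximated, uniformly on compact subsets of $U$, by compactly supported Herz-Schur multipliers on $G$ of norm at most $C$. Then $\Lambda_\WA(G)=\Lambda(G,G)$ is the weak amenability constant, and $G$ is weakly amenable when it is finite.

Let $G$ be a connected Lie group. We fix a Levi decomposition $\mf g=\mf r\rtimes\mf s$ and denote the \emph{non-compact} simple ideals of $\mf s$ by $\mf s_1,\ldots,\mf s_m$. The first case of the following theorem is due to Cowling, Dorofaeff, Seeger and Wright, and the second to Knudby.

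\begin{thm}[\cite{CDSW},\cite{K1}]\label{thm:old}
Suppose that the Levi factor of $G$ has finite center, or that $G$ is simply connected. Then $G$ is weakly amenable if and only if every $\mf s_i$ has real rank one and commutes with $\mf r$. If so, $\Lambda_\WA(G)=\prod_i\Lambda_i$, where $\Lambda_i$ is $1$ for $\mf{so}(k,1)$ and $\mf{su}(k,1)$, is $2k-1$ for $\mf{sp}(k,1)$, and is $21$ for $\mf f_{4(-20)}$.
\end{thm}

Here $\Lambda_i$ is the constant of every connected Lie group with Lie algebra $\mf s_i$ (see \cite{CH,Han}). Knudby expected the topological hypotheses to be superfluous and confirmed this for semisimple groups \cite{K2}. In this article we replace the criterion by a growth formula, of which Theorem~\ref{thm:old} is the case of exponent zero.

The group $G$ acts, through $\mf g/\mf r$, on the symmetric space $X_i$ of $\mf s_i$. Give each $X_i$ an invariant Riemannian metric, normalized in any way, and a base point $o_i$. Put
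$$
|g|=\max_i d(o_i,go_i),\qquad \Lambda_G(r)=\Lambda\big(G,\{g\in G \mid |g|<r\}\big),
$$
with $|g|=0$ if $m=0$. The function $\Lambda_G(r)$ increases to $\Lambda_\WA(G)$. Polynomial growth of such functions has been studied by Battseren \cite{Ba}. For $\SL(3,\R)$ and $\mr{Sp}(2,\R)$, exponential growth follows from the estimates in \cite{La,LdS,HdL}.

Let $h_i$ be the exponential growth rate of the volume of balls in $X_i$, and let $\mf a_i\subseteq\mf s_i$ be a Cartan subspace. For a finite-dimensional real $\mf s_i$-module $V$ and $H\in\mf a_i$, let $\rho_V(H)$ be the sum of the positive eigenvalues of $H$ on $V$. Define
$$
\theta_i=\min\Big\{1,\ \min_{H\in\mf a_i\setminus\{0\}}\frac{2\rho_{\mf r}(H)}{\rho_{\mf s_i}(H)}\Big\}.
$$
Thus $\theta_i=0$ exactly when $[\mf s_i,\mf r]=0$. By a theorem of Benoist and Kobayashi \cite{BK}, $\theta_i=1$ exactly when the representation of the $i$th factor on $L^2(\mf r)$ is tempered. Our main result is the following.

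\begin{thm}\label{thm:main}
Let $G$ be a connected Lie group. Put $\theta_i'=\theta_i$ if $\mf s_i$ has real rank one, and $\theta_i'=1$ otherwise. There is a constant $C$ such that, for all $r\geq2$,
$$
r^{-C}\exp\Big(\frac r4\sum_{i=1}^m\theta_ih_i\Big)\leq\Lambda_G(r)\leq r^{C}\exp\Big(\frac r4\sum_{i=1}^m\theta_i'h_i\Big).
$$
In particular, if $\theta_i=1$ for every $\mf s_i$ of real rank at least two, then
\begin{equation}\label{eq:exact}
\log\Lambda_G(r)=\frac r4\sum_{i=1}^m\theta_ih_i+O(\log r).
\end{equation}
\end{thm}

For each higher rank $\mf s_i$, the hypothesis of \eqref{eq:exact} excludes only finitely many modules, up to trivial summands. Indeed, $2\rho_V(H)\geq(\Tr_VH^2)^{1/2}$, so the excluded modules have bounded Dynkin index. For example, $\Lambda_G(r)$ is the fourth root of the volume of a ball of radius $r$, up to powers of $r$, for the following groups:
\begin{itemize}
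\item $\mf s\rtimes S$, for every non-compact connected simple Lie group $S$;
\item $(\R^n)^k\rtimes\SL(n,\R)$, where $k\geq n-1$;
\item $\R^n\rtimes\SL(2,\R)$ and $H_{2n+1}\rtimes\SL(2,\R)$, the groups on which the proof of Theorem~\ref{thm:old} rests, and their covers.
\end{itemize}

The excluded modules include the trivial one. For $\mf{sl}(n,\R)$ we show, by a different method, that the upper bound is nearly attained in the excluded cases too. Normalize the metric by $|e^H|^2=\Tr H^2$, so that the volume growth rate is $h(n)=\sqrt{n(n^2-1)/3}$.

\begin{thm}\label{thm:sln}
Let $G$ be a connected Lie group with $m=1$ and $\mf s_1=\mf{sl}(n,\R)$, where $n\geq25$. There is a constant $C$ such that, for all $r\geq 2$,
$$
C^{-1}e^{h(n-21)r/4}\leq\Lambda_G(r)\leq r^Ce^{h(n)r/4}.
$$
\end{thm}

The ratio of the two exponents is $1-O(1/n)$. We have not optimized the number $21$. Decay estimates that improve with $n$ were obtained for radial multipliers on $\SL(n,\R)$ by Parcet, Ricard and de la Salle \cite{PRS}.

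The proof of Theorem~\ref{thm:main} also gives the statement expected in \cite{K1}, together with a gap.

\begin{thm}\label{thm:gap}
For a connected Lie group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is weakly amenable.
\item Every $\mf s_i$ has real rank one and commutes with $\mf r$.
\item $\liminf_{r\to\infty}r^{-1}\log\Lambda_G(r)=0$.
\end{enumerate}
When they hold, $\Lambda_\WA(G)=\prod_i\Lambda_i$.
\end{thm}

We do not determine the exact exponent when a higher rank factor has $\theta_i<1$. Formula \eqref{eq:exact} cannot cover all these cases: for a higher rank simple group the sum vanishes, while the growth is exponential by Theorem~\ref{thm:gap}.

\section{Multipliers and amenable subgroups}

The Schur norm $\|k\|_\Sch$ of a kernel $k\colon X\times Y\to\C$ is the infimum of $\|P\|_\infty\|Q\|_\infty$ over the Hilbert space factorizations $k(x,y)=\la P(x),Q(y)\ra$. A \emph{multiplier} on $G$ will mean a Herz-Schur multiplier, that is, a continuous function $u$ for which the kernel $u(x^{-1}y)$ has finite Schur norm. This norm is denoted $\|u\|_{B_2}$, and $P,Q$ can then be taken continuous.

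We use the following standard facts (see \cite[Section~1]{CH}, \cite[Chapter~5]{Pi}). The Fourier algebra $A(G)$ is contractively included in the multipliers, and its compactly supported elements are dense in it. If $G$ is amenable, a compactly supported multiplier lies in $A(G)$ with the same norm. The Schur norm is submultiplicative, and $\|k\|_\Sch$ is the supremum of $|\sum k(x,y)T_{xy}\alpha_x\beta_y|$ over finite contractive matrices $T$ and unit vectors $\alpha,\beta$. The last formula and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:integral}
\Big\|\int p(x,\omega)q(y,\omega)l_\omega(x,y)\,d\omega\Big\|_\Sch\leq\sup_x\|p(x,\cdot)\|_2\,\sup_y\|q(y,\cdot)\|_2\,\sup_\omega\|l_\omega\|_\Sch.
\end{equation}
For a proper continuous homomorphism $\pi\colon G'\to G$,
\begin{equation}\label{eq:proper}
\Lambda(G',\pi^{-1}(U))\leq\Lambda(G,U).
\end{equation}
Averaging over the kernel gives equality when $\pi$ is onto. Finally,
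\begin{equation}\label{eq:product}
\Lambda(G\times G',U\times U')\leq\Lambda(G,U)\Lambda(G',U').
\end{equation}

Ozawa \cite{Oz2} showed that an amenable closed normal subgroup of a weakly amenable group has a conjugation invariant mean, and this is the obstruction used in \cite{K1}. Our lower bound comes from a quantitative counterpart.

\begin{thm}\label{thm:sqrt}
Let $N$ be a closed, amenable, unimodular subgroup of a Lie group $G$. Let $K$ be a compact group acting continuously on $G$ by automorphisms that preserve $N$, and let $g\in G$ normalize $N$ and preserve its Haar measure. Denote by $U_g$ the conjugation unitary on $L^2(N)$ and by $E$ the projection onto the $K$-fixed vectors. Then every $K$-invariant compactly supported multiplier $u$ on $G$ satisfies
$$
|u(g)|\leq\|u\|_{B_2}\,\|EU_gE\|^{1/2}.
$$
\end{thm}

\begin{proof}
By scaling, it suffices to prove $|u(g)|^2\leq\|EU_gE\|$ when $u(y^{-1}x)=\la P(x),Q(y)\ra$ with $P,Q$ continuous and bounded by $1$. Let $M$ be the group von Neumann algebra of $N$ and $\tau$ its Plancherel trace. For $x\in G$, the function $n\mapsto u(nx)$ lies in $A(N)$, so there is $\mu_x\in M_*$ with $\mu_x(\lambda(n))=u(nx)$.

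For a unit vector $\zeta\in L^2(N)$, put $P_x(n)=\zeta(n)P(n^{-1}x)$ and $Q_0(n)=\zeta(n)Q(n^{-1})$. Then
$$
\la(\lambda(n)\otimes1)P_x,Q_0\ra=\la\lambda(n)\zeta,\zeta\ra\,u(nx),
$$
and $|\la(T\otimes1)P_x,Q_0\ra|^2\leq\la(TT^*\otimes1)Q_0,Q_0\ra$ for $T\in M$. By amenability, we can let the functions $\la\lambda(\cdot)\zeta,\zeta\ra$ run through an approximate identity of $A(N)$. A weak$^*$ limit gives a positive $\omega\in M^*$ of norm at most $1$ with
$$
|\mu_x(T)|^2\leq\omega(TT^*),\qquad x\in G,\ T\in M.
$$
The singular part of $\omega$ vanishes on a net of projections $p_\iota\uparrow1$ (see \cite[Theorem~III.3.8]{Ta}). Applying the inequality to $p_\iota T$, we see that $\omega$ may be replaced by its normal part. Since $\mu_{k(x)}(k(T))=\mu_x(T)$ for $k\in K$, we may also average $\omega$ over $K$. Thus $\omega=\tau(a^2\,\cdot)$ for a positive $K$-fixed element $a$ of the unit ball of $L^2(M,\tau)=L^2(N)$.

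The same argument applies to $\overline{u(x^{-1})}$ and gives an element $b_0$. The functional attached to this multiplier at $g^{-1}$ is $T\mapsto\overline{\mu_g(gT^*g^{-1})}$. Hence, with $b=U_gb_0$,
$$
|\mu_g(T)|\leq\min\{\|aT\|_2,\|Tb\|_2\},\qquad T\in M.
$$
We now take the geometric mean of these two bounds, in the spirit of \cite{PW}. Fix $q>1$, and let $e_i$ and $f_i$ be the spectral projections of $a$ and $b$ for $(q^{i-1},q^i]$. With sums over $|i|,|j|\leq L$, put
$$
T_1=\sum\frac{q^j}{q^i+q^j}e_if_j,\qquad T_2=\sum\frac{q^i}{q^i+q^j}e_if_j.
$$
The spaces $e_iL^2(M,\tau)f_j$ are mutually orthogonal, so both $\|aT_1\|_2^2$ and $\|T_2b\|_2^2$ are at most
$$
\sum\Big(\frac{q^{i+j}}{q^i+q^j}\Big)^2\tau(e_if_j)\leq\frac14\sum q^{i+j}\tau(e_if_j)\leq\frac{q^2}4\tau(ab).
$$
As $L\to\infty$, the contraction $T_1+T_2$ tends strongly to the product of the supports of $a$ and $b$, where $\mu_g$ takes the value $\mu_g(1)=u(g)$. Letting $q\to1$ gives $|u(g)|^2\leq\tau(ab)=\la U_gb_0,a\ra\leq\|EU_gE\|$.
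\end{proof}

\section{Estimates for semidirect products}

In this section $S$ is a connected simple Lie group with finite center, non-compact unless otherwise stated. Fix a Cartan decomposition $\mf s=\mf k\oplus\mf p$ and an Iwasawa decomposition $S=N_0AK$. Let $\mf a^+$ be the closed positive chamber and $\rho$ the half sum of the positive roots. On $\mf a^+$ we have $\rho_{\mf s}=2\rho$, and the volume growth rate of $S/K$ is $h=2\|\rho\|$. We write $d(x,y)=d(xo,yo)$ for $x,y\in S$. The constant $C$ may change from line to line.

Put $\beta(ne^Hk)=-\rho(H)$. On $S/K$, this is $\|\rho\|$ times a Busemann function, so it is convex and $\|\rho\|$-Lipschitz. The Harish-Chandra function $\Xi(g)=\Xi(g^{-1})$ satisfies (see \cite{GV})
\begin{gather}
\int_Ke^{-\beta(xkg)}\,dk=e^{-\beta(x)}\Xi(g),\label{eq:mean}\\
e^{-\rho(H)}\leq\Xi(e^H)\leq C(1+|H|)^Ce^{-\rho(H)},\qquad H\in\mf a^+.\label{eq:xi}
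\end{gather}
We give every finite-dimensional real $S$-module $V$ a $K$-invariant inner product for which $\mf p$ acts symmetrically. For fixed balls $B,B'\subseteq V$ centered at $0$, comparison with cubes in a basis of weight vectors gives, as in \cite{BK},
\begin{equation}\label{eq:volume}
C^{-1}e^{-\rho_V(H)}\leq\vol(gB\cap B')\leq Ce^{-\rho_V(H)},\qquad g\in Ke^HK.
\end{equation}
The next lemma follows the method of Cowling, Haagerup and Howe \cite{CHH}.

\begin{lem}\label{lem:decay}
Let $U$ be the representation of $S$ on $L^2(V)$ and $E$ the projection onto the $K$-fixed vectors. If $0\leq\theta\leq1$ and $\theta\rho\leq\rho_V$ on $\mf a^+$, then $\|EU_gE\|\leq\Xi(g)^\theta$.
\end{lem}

\begin{proof}
Consider the spherical function $\varphi(g)=\int_Ke^{-\theta\beta(kg)}dk$. By Jensen's inequality, $\varphi\leq\Xi^\theta$. Since $\beta(ke^H)\leq\rho(H)$ for $H\in\mf a^+$, we also have $\varphi(e^H)\geq e^{-\theta\rho(H)}$. So \eqref{eq:volume} gives $|\la U_x\xi,\xi\ra|\leq C_\xi\varphi(x)$ for $\xi\in C_c(V)$.

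The operator $T=EU_gE$ is the average of $U$ over $KgK$, and $\varphi$ is multiplicative on bi-invariant measures. Hence $\la(T^*T)^j\xi,\xi\ra\leq C_\xi\Xi(g)^{2\theta j}$ for all $j$. The spectral theorem and the density of $C_c(V)$ finish the proof.
\end{proof}

We turn to the construction of multipliers. A family of smooth functions on a Lie group has \emph{bounded derivatives} if every left invariant differential operator maps it to a uniformly bounded family.

\begin{lem}\label{lem:local}
Consider a family of functions $W(x,y,m)$ on $S^3$ with bounded derivatives, each invariant under simultaneous left translation. Suppose that on their supports, $mo$ is within a fixed distance $R$ of the segment $[xo,yo]$. Then there is $C$ such that
$$
\|W(\cdot,\cdot,m)\|_\Sch\leq r^C
$$
whenever $r\geq2$ and $d(x,y)\leq r$ on the support of $W$.
\end{lem}

\begin{proof}
We may take $m=1$. We claim that each derivative at the identity of
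$$
(s,t,s',t')\mapsto W(sxt,s'yt',1)
$$
is bounded independently of $W$, $x$ and $y$. We may assume that $(x,y,1)$ is in the support. Then $x=ze^{-H}k$ and $y=ze^{H'}k'$, where $|z|\leq R$, $H,H'\in\mf a^+$ and $k,k'\in K$. After conjugating the variables by $z$, $k$ and $k'$, which range over a compact set, the function becomes $W(se^{-H}tk,s'e^{H'}t'k',z^{-1})$.

Near the identity, write $s^{-1}s'=e^Ye^{Y'}$, where $Y$ is in the sum of the negative root spaces and $Y'$ is in the minimal parabolic subalgebra. Translation by $(se^Y)^{-1}$ turns the function into
$$
W\big(e^{-H}\exp(-e^{\ad H}Y)\,tk,\ e^{H'}\exp(e^{-\ad H'}Y')\,t'k',\ e^{-Y}s^{-1}z^{-1}\big).
$$
The linear maps $Y\mapsto e^{\ad H}Y$ and $Y'\mapsto e^{-\ad H'}Y'$ are contractions, and the claim follows from the chain rule.

Let $B=\{b\in S\mid|b|\leq1\}$. By the claim, the functions $W(kab,k'a'b',1)$ of $(k,b)$ and $(k',b')$ have bounded derivatives near the compact set $(K\times B)^2$, uniformly in $a,a'\in S$. Expanding in Fourier series in finitely many charts, we find that $W(\cdot,\cdot,1)$ has Schur norm at most $C$ on each set $KaB\times Ka'B$. Its support lies in $\{|x|,|y|\leq r+R\}$, which is covered by $O(r^{2\dim\mf a})$ such sets.
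\end{proof}

Fix a $K$-bi-invariant probability density $\phi\in C_c^\infty(S)$ supported in $\{|s|\leq1\}$. The following proposition, valid in any rank, is the source of the fourth root. To compare elements of $G_1$ lying over two points of $S/K$, we transport both to the midpoint.

\begin{prop}\label{prop:midpoint}
Let $S$ act by automorphisms on a Lie group $G_1$, and let $U\subseteq G_1$ be open and $S$-invariant. For $r\geq2$,
$$
\Lambda\big(G_1\rtimes S,\ U\times\{|s|<r\}\big)\leq r^Ce^{hr/4}\Lambda(G_1,U).
$$
For compact $S$, we have $\Lambda(G_1\rtimes S,U\times S)\leq\Lambda(G_1,U)$.
\end{prop}

\begin{proof}
Let $c(x,y)\in S$ be an element sending $o$ to the midpoint of $[xo,yo]$, and put
$$
W(x,y,m)=\iint_{d(x',y')\leq r+2}\phi(x'^{-1}x)\,\phi(y'^{-1}y)\,\phi(c(x',y')^{-1}m)\,dx'dy'.
$$
This does not depend on the choice of $c$. These functions are left invariant and have bounded derivatives, and $\int W(x,y,m)\,dm=1$ when $d(x,y)\leq r$. On the support, $d(x,y)\leq r+4$, and $d(m,c(x,y))\leq2$ by convexity of the metric. So Lemma~\ref{lem:local} applies. Moreover, $d(x,m)$ and $d(y,m)$ are at most $r/2+4$ on the support, and convexity of $\beta$ shows that there
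$$
\sigma:=\tfrac12\big(\beta(x)+\beta(y)\big)-\beta(m)\geq-h.
$$
Let $p(x,m)=e^{(\beta(x)-\beta(m))/2}$ if $d(x,m)\leq r/2+4$, and $p(x,m)=0$ otherwise. Then
$$
W(x,y,m)=p(x,m)\,p(y,m)\,l_m(x,y),\qquad l_m=e^he^{-|\sigma+h|}\,W(\cdot,\cdot,m).
$$
Since $e^{-|t|}$ is positive definite on $\R$, the kernel $e^{-|\sigma+h|}$ has Schur norm at most $1$, and so $\|l_m\|_\Sch\leq r^C$. By \eqref{eq:mean}, \eqref{eq:xi} and integration in polar coordinates,
$$
\int_Sp(x,m)^2\,dm=\int_{|g|\leq r/2+4}\Xi(g)\,dg\leq r^Ce^{\|\rho\|r/2}=r^Ce^{hr/4}.
$$

For a compactly supported multiplier $f$ on $G_1$, define
$$
u(g,s)=\int_SW(1,s,m)f(m^{-1}.g)\,dm.
$$
This function is continuous and compactly supported, and
$$
u\big((g,x)^{-1}(g',y)\big)=\int_SW(x,y,m)\,f\big((m^{-1}.g)^{-1}(m^{-1}.g')\big)\,dm.
$$
By \eqref{eq:integral}, $\|u\|_{B_2}\leq r^Ce^{hr/4}\|f\|_{B_2}$. If $f\to1$ locally uniformly on $U$, then $u\to1$ locally uniformly on $U\times\{|s|<r\}$. For compact $S$, use $W=1$.
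\end{proof}

In rank one, a small module allows a better bound. We borrow the inclusion-exclusion argument of Ozawa \cite{Oz1}.

\begin{prop}\label{prop:rankone}
Let $S$ have real rank one, let $V$ be an $S$-module, and put $\delta=\rho_V(H)$ for a unit vector $H\in\mf a$. Then $\Lambda_{V\rtimes S}(r)\leq r^Ce^{\delta r/2}$ for $r\geq2$.
\end{prop}

\begin{proof}
Choose a smooth radial function $f\geq0$ supported in the unit ball of $V^*$, with $f(0)=1$, and put $\Theta(s)=\int f(\xi)f(s^{-1}\xi)\,d\xi$. By \eqref{eq:volume}, $\Theta(x^{-1}y)\geq C^{-1}e^{-\delta d(x,y)}$. Left invariant derivatives in $x$ and $y$ fall on $f$, so each of them is $O(e^{-\delta d(x,y)})$. For integers $n\geq0$, define $\chi_n$ by
$$
\chi_n(x^{-1}y)=\iint_{n\leq d(x',y')<n+1}\phi(x'^{-1}x)\phi(y'^{-1}y)\,dx'dy'.
$$
These functions sum to $1$, and $|d(x,y)-n|\leq3$ on the support of the $n$th. With $w_n=\chi_n/\Theta$, the functions $e^{-\delta n}w_n(x^{-1}y)$ on $S^2$ have bounded derivatives. Put
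$$
u_n(v,s)=w_n(s)\int_{V^*}f(\xi)f(s^{-1}\xi)e^{i\xi(v)}\,d\xi.
$$
This is a coefficient of $L^2(S)\otimes L^2(V^*)$, which is the regular representation of $V\rtimes S$. So $u=\sum_{n\leq r+3}u_n$ lies in $A(V\rtimes S)$, and $u(0,s)=1$ for $|s|\leq r$. The functions $u(\epsilon v,s)$ have the same multiplier norm as $u$ and tend to $1$ locally uniformly on $V\times\{|s|<r\}$. It therefore suffices to bound the Schur norm of
\begin{equation}\label{eq:un}
u_n\big((v,x)^{-1}(v',y)\big)=w_n(x^{-1}y)\int f(x^{-1}\xi)f(y^{-1}\xi)e^{i\xi(v'-v)}\,d\xi
\end{equation}
by $(n+2)^Ce^{\delta n/2}$.

Fix a boundary point of $S/K$, and let $x(t)$ be the point at distance $t$ from $xo$ on the ray towards it. Let $Z$ be a maximal $1$-separated subset of $S/K$. For a constant $R$, consider the following subsets of $\{0,\ldots,n\}\times Z$:
$$
I(x)=\{(j,z)\mid d(z,x(j))\leq R\},\qquad J(y)=\{(j,z)\mid d(z,y(n-j))\leq R\}.
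$$
Ideal triangles are thin, so for a suitable $R$ these sets meet whenever $|d(x,y)-n|\leq3$. Each has $O(n+1)$ elements. Comparing the values of the Busemann function at $x(j)$ and $y(n-j)$ confines $j$ to an interval of length $2R$ on their intersection. Hence $|I(x)\cap J(y)|\leq M$ for a constant $M$. On the support of \eqref{eq:un} we thus have
$$
1=\sum_{1\leq|F|\leq M}(-1)^{|F|+1}\,1_{F\subseteq I(x)}\,1_{F\subseteq J(y)},
$$
and a given $x$ or $y$ occurs in at most $(n+2)^C$ terms.

Choose an element $(j,z)$ in each $F$, write $z=mo$, and suppose that $F\subseteq I(x)\cap J(y)$. Then $d(x,m)$ and $d(y,m)$ are within $R$ of $j$ and $n-j$. Let $\psi_j=\sum_{k\leq j+R+3}\chi_k$. On the support of
$$
e^{-\delta n}w_n(x^{-1}y)\,\psi_j(x^{-1}m)\,\psi_{n-j}(y^{-1}m),
$$
regarded as a function on $S^3$, we have $d(x,m)+d(m,y)\leq d(x,y)+C$. By hyperbolicity, $mo$ is then at bounded distance from $[xo,yo]$. This has two consequences.

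First, Lemma~\ref{lem:local} shows that $w_n(x^{-1}y)1_{F\subseteq I(x)}1_{F\subseteq J(y)}$ has Schur norm at most $(n+2)^Ce^{\delta n}$. Second, $so\mapsto\|s^{-1}\xi\|^2$ is convex along geodesics, so $\|m^{-1}\xi\|\leq R'$ for a constant $R'$ whenever the term indexed by $F$ and $\xi$ in \eqref{eq:un} is non-zero. Put
$$
p(x;F,\xi)=e^{\delta j/2}\,1_{F\subseteq I(x)}\,f(x^{-1}\xi)\,1_{\|m^{-1}\xi\|\leq R'},
$$
and define $q(y;F,\xi)$ in the same way from $n-j$ and $J(y)$. By \eqref{eq:volume}, $\sum_F\int p^2\,d\xi\leq(n+2)^C$, and likewise for $q$. The remaining factor of \eqref{eq:un} has Schur norm at most $(n+2)^Ce^{\delta n}e^{-\delta n/2}$. Now apply \eqref{eq:integral}.
\end{proof}

\section{Connected Lie groups}

Let $G$ be a connected Lie group and $\tilde S$ the simply connected group with Lie algebra $\mf s$. The center of each simple factor of $\tilde S$ is finitely generated and has finite image in $\GL(\mf g)$. Choose in it a torsion-free subgroup of finite index that acts trivially on $\mf g$, and let $Z$ be the product of these subgroups. Then $S=\tilde S/Z$ is a direct product of simple groups with finite center, and it acts on $G$ by conjugation. Let $S_1,\ldots,S_m$ be its non-compact factors and $K$ the stabilizer of the base points. Let $N$ be the nilradical of $G$. Since $[\mf g,\mf r]\subseteq\mf n$, the $S$-modules $\mf r$ and $\mf n$ agree up to trivial summands.

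We shall degenerate $G$ to a semidirect product with abelian radical. For the use of contractions of Lie groups to transfer multipliers, compare \cite{Do}.

\begin{lem}\label{lem:contraction}
Let $P_\epsilon$, $0\leq\epsilon\leq1$, be Lie group structures on $\R^d$ whose operations are jointly smooth in $\epsilon$ and the group variables. Suppose that they have a common identity and a common left Haar measure. For $u\in C_c^\infty(\R^d)$,
$$
\limsup_{\epsilon\to0}\|u\|_{A(P_\epsilon)}\leq\|u\|_{A(P_0)}.
$$
\end{lem}

\begin{proof}
For $\xi,\eta\in C_c^\infty$, the function $w_\epsilon^{\xi,\eta}(g)=\int\xi(gy)\eta(y)\,dy$, formed in $P_\epsilon$, has norm at most $\|\xi\|_2\|\eta\|_2$ in $A(P_\epsilon)$. If $\int\eta=1$, any $w\in C_c^\infty$ satisfies $w(g)=\int\kappa(gy,y)\,dy$, where $\kappa(x,y)=w(xy^{-1})\eta(y)$. Expanding $\kappa$ in a Fourier series shows that the inclusions $C_c^\infty\to A(P_\epsilon)$ are equicontinuous.

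Let $\epsilon_j\to0$, and choose norm one functionals $T_j$ on $A(P_{\epsilon_j})$ with $T_j(u)=\|u\|_{A(P_{\epsilon_j})}$. A subsequence converges to a distribution $T$. As $w_\epsilon^{\xi,\eta}\to w_0^{\xi,\eta}$ in $C_c^\infty$, we have $|T(w_0^{\xi,\eta})|\leq\|\xi\|_2\|\eta\|_2$. This bilinear form defines a contraction on $L^2(P_0)$ that commutes with right translations, and hence an element $T'$ of the unit ball of $A(P_0)^*$. The functionals $T$ and $T'$ agree on $w_0^{u,\eta}$. When $\eta$ runs through an approximate identity, $w_0^{u,\eta}\to u$ in $C_c^\infty$. So $T(u)=T'(u)\leq\|u\|_{A(P_0)}$.
\end{proof}

\begin{prop}\label{prop:reduction}
There is an $S$-module $V$, equal to $\mf r$ up to trivial summands, such that $\Lambda_G(r)\leq\Lambda_{V\rtimes S}(r)$ for all $r>0$.
\end{prop}

\begin{proof}
\emph{Step 1: a nilpotent radical.} Let $L$ be the analytic subgroup with Lie algebra $\mf l=\mf n+\mf s$. The Lie algebra $\ad\mf l$ is algebraic, being the sum of a semisimple algebra and an ideal of nilpotent maps. So $\Ad L$ is closed. The center of $\mf g$ lies in $\mf n$, so $L$ is the identity component of $\Ad^{-1}(\Ad L)$ and is closed as well.

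The quotient $Q=G/L$ is a connected abelian Lie group. Choose a section $\sigma$ from $Q$ into the radical of $G$ which is locally bounded and continuous off a closed null set. Write $\dot g$ for the image of $g$ in $Q$. The element $\alpha(g,q)=\sigma(\dot gq)^{-1}g\sigma(q)$ lies in $L$, and $|\alpha(g,q)|=|g|$. For a compactly supported multiplier $f$ on $L$ and a non-negative unit vector $\zeta\in C_c(Q)$, put
$$
u(g)=\int_Qf(\alpha(g,q))\,\zeta(\dot gq)\zeta(q)\,dq.
$$
Then $u\in C_c(G)$, and
$$
u(x^{-1}y)=\int_Qf\big(\alpha(x,\dot x^{-1}q)^{-1}\alpha(y,\dot y^{-1}q)\big)\,\zeta(\dot x^{-1}q)\zeta(\dot y^{-1}q)\,dq.
$$
So $\|u\|_{B_2}\leq\|f\|_{B_2}$ by \eqref{eq:integral}. Choosing first $\zeta$ almost invariant and then $f$ close to $1$ gives $\Lambda_G(r)\leq\Lambda_L(r)$.

\emph{Step 2: the center.} Write $L=\tilde L/D$, where $\tilde L=\tilde N\rtimes\tilde S$ is simply connected. The preimage $\tilde K$ of $K$ in $\tilde S$ is the product of a compact group and a vector group $Y$. Let $\chi\colon\tilde K\to Y$ be the projection, and extend it to $\tilde S$ by $\chi(ke^X)=\chi(k)$ for $X\in\mf p$. Then $\chi(ksk')=\chi(k)+\chi(s)+\chi(k')$ for $k,k'\in\tilde K$. Hence $c(s,s')=\chi(ss')-\chi(s)-\chi(s')$ descends to a smooth cocycle on $S$ that vanishes when either variable is in $K$.

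Let $N_1=\tilde N\times Y$, with $S$ acting trivially on $Y$, and let $L_1$ be $N_1\times S$ with the product
\begin{equation}\label{eq:law}
(n,s)(n',s')=\big(n\,(s.n')\,c(s,s'),\,ss'\big).
\end{equation}
The map $(n,s)\mapsto(n,\chi(s),sZ)$ embeds $\tilde L$ as a closed subgroup of $L_1$, and $L_1=\tilde LY$. The kernel $D_0$ of $D\to S$ has finite index in $D$. It is a discrete subgroup of the vector group of $S$-fixed central elements of $N_1$. Let $D_\R$ be its linear span, and put $N_2=N_1/D_\R$ and $L_2=L_1/D_\R$. Since $D_\R/D_0$ is compact, the homomorphism $\tilde L/D_0\to L_2$ is proper. All the maps involved preserve $|\cdot|$, so \eqref{eq:proper} gives
$$
\Lambda_L(r)=\Lambda_{\tilde L/D_0}(r)\leq\Lambda_{L_2}(r).
$$
The group $L_2$ is $N_2\times S$ with the product \eqref{eq:law}, and $N_2$ is simply connected and nilpotent.

\emph{Step 3: the contraction.} Identify $N_2$ with its Lie algebra $V$. Write $V=\bigoplus_{j\geq1}V_j$, where $V_j$ is an $S$-invariant complement of the $(j+1)$st term of the lower central series in the $j$th. Let $\delta_\epsilon$ be multiplication by $\epsilon^{2j-1}$ on $V_j$. Transport the group law by $(v,s)\mapsto(\delta_\epsilon v,s)$, and call the resulting group $G_\epsilon$. Its bracket $\delta_\epsilon[\delta_\epsilon^{-1}\cdot,\delta_\epsilon^{-1}\cdot]$ and its cocycle $\delta_\epsilon c$ are polynomials in $\epsilon$ without constant term. So the family extends smoothly to $G_0=V\rtimes S$.

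Translation by $K$ on either side does not depend on $\epsilon$, and $G_\epsilon=P_\epsilon K$, where $P_\epsilon=V\times N_0A$ is a closed solvable subgroup. The product of Lebesgue measure and a left Haar measure of $N_0A$ is a left Haar measure for every $P_\epsilon$. If $u\in C_c^\infty(V\times S)$ is $K$-bi-invariant, then $\|u\|_{B_2(G_\epsilon)}=\|u|_{P_\epsilon}\|_{A(P_\epsilon)}$. By Lemma~\ref{lem:contraction},
$$
\limsup_{\epsilon\to0}\|u\|_{B_2(G_\epsilon)}\leq\|u\|_{B_2(G_0)}.
$$
Let $r'<r$ and $C>\Lambda_{V\rtimes S}(r)$. By convolution and averaging over $K\times K$, we find such a $u$ with $\|u\|_{B_2(G_0)}<C$ and with $u(0,s)$ as close to $1$ as we wish for $|s|\leq r'$. The function $u(\delta_\epsilon v,s)$ on $L_2$ has norm $\|u\|_{B_2(G_\epsilon)}$ and tends locally uniformly to $u(0,s)$. Thus $\Lambda_{L_2}(r)\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
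\emph{The lower bound.} The exponential map identifies $N$, with its Haar measure, with $\mf n/\Gamma$, where $\Gamma$ is a discrete additive subgroup fixed by $S$. So $L^2(N)$ is a multiple of $L^2([\mf s,\mf n])$ as a representation of $S$. Let $H=\sum H_i$ with $H_i\in\mf a_i$. The operator $EU_{e^H}E$ is a product of the corresponding operators for the simple factors, so Lemma~\ref{lem:decay} gives
\begin{equation}\label{eq:factors}
\|EU_{e^H}E\|\leq\prod_i\Xi_i(e^{H_i})^{\theta_i}.
\end{equation}
Take $H_i$ of length $r-1$ in the direction of $\rho_i$. Multipliers that approximate $1$ on $\{|g|<r\}$ may be averaged over the conjugation action of $K$. Theorem~\ref{thm:sqrt} with $g=\exp H$ then gives $\Lambda_G(r)\geq\prod_i\Xi_i(e^{H_i})^{-\theta_i/2}$. Now use \eqref{eq:xi}.

\emph{The upper bound.} By Proposition~\ref{prop:reduction}, we may assume that $G=V\rtimes S$. Let $I$ be the set of those $i$ for which $\mf s_i$ has rank one and $\theta_i<1$. Apply Proposition~\ref{prop:midpoint} to the other simple factors, one at a time. A compact factor costs nothing, and $S_i$ costs $r^Ce^{h_ir/4}$. We are left with $V\rtimes\prod_{i\in I}S_i$.

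Let $i,j\in I$ be distinct, and let $H_i\in\mf a_i$ and $H_j\in\mf a_j$ be unit vectors, so that $\rho_V(H_i)=\theta_ih_i/2$. The estimate \eqref{eq:factors} holds on $L^2(V)$ too. Comparing it with \eqref{eq:volume} at $t(H_i\pm H_j)$ and letting $t\to\infty$ gives
$$
\rho_V(H_i\pm H_j)\geq\rho_V(H_i)+\rho_V(H_j).
$$
Since $2\rho_V$ is the sum of the absolute values of the weights, every weight vanishes on $H_i$ or on $H_j$. So $H_iH_j=0$ on $V$. The annihilator of $H_j$ in $\mf s_i$ is an ideal, hence all of $\mf s_i$, and the same reasoning in $\mf s_j$ gives $\mf s_i\mf s_jV=0$. Therefore our group is the direct product of a vector group and the groups $\mf s_iV\rtimes S_i$, $i\in I$. Proposition~\ref{prop:rankone} and \eqref{eq:product} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Assume (2). In the preceding proof only compact factors are removed, and what remains is $V\times S_1\times\cdots\times S_m$. Hence $\Lambda_G(r)\leq\prod_i\Lambda_i$ for all $r$. Conversely, if $\Lambda_i>1$, the simply connected group with Lie algebra $\mf s_i$ has finite center. The product of these groups acts properly on $\prod X_i$ and so maps properly to $G$. By \eqref{eq:proper} and the multiplicativity of $\Lambda_\WA$ (see \cite{CH}), we get $\Lambda_\WA(G)\geq\prod_i\Lambda_i$. This proves (1) and the formula. Clearly, (1) implies (3).

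Assume (3). By Theorem~\ref{thm:main}, all the $\theta_i$ vanish. Suppose that some $\mf s_i$ has rank at least two, and let $\alpha$ be one of its simple restricted roots. A root vector for $\alpha$ and its image under the Cartan involution generate a copy of $\mf{sl}(2,\R)$, and $\SL(2,\R)$ acts on $G$ by the corresponding conjugations. Let $\mf u$ be the sum of the positive root spaces for the roots not proportional to $\alpha$. This subalgebra is invariant under $\SL(2,\R)$, and the action is non-trivial because the root system is irreducible. Its analytic subgroup in $G$ is closed and simply connected, as is its image in the adjoint group of $\mf s_i$. Apply Theorem~\ref{thm:sqrt} to this subgroup and $\mr{SO}(2)$. Lemma~\ref{lem:decay} holds for $L^2(\mf u)$ with some $\theta>0$, so $\Lambda_G(r)$ grows exponentially. This contradicts (3).
\end{proof}

\section{Special linear groups}

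Write $n=2J+2+A$ with $J\geq2$ and $A\in\{18,19\}$. For $g\in\SL(n,\R)$, let $t_1\geq\cdots\geq t_n$ be the logarithms of its singular values. Put $d_k=t_{k+1}-t_{n-k}$ and
$$
\chi(g)=\Big(\frac J2-\frac18\Big)d_0+\sum_{k=1}^J\frac{2J+1-2k}4\,d_k.
$$
For $u\in C_c^\infty(\SL(n,\R))$, let $\|u\|_{(p)}$ be the largest multiplier norm of a function obtained from $u$ by at most $p$ left or right derivatives along a fixed basis containing the matrix units $E_{ij}$, $i\neq j$. Theorem~\ref{thm:sln} will follow from a pointwise estimate.

\begin{prop}\label{prop:pointwise}
There are $p$ and $C$, depending only on $n$, such that $|u(g)|\leq C\|u\|_{(p)}e^{-\chi(g)}$ for all $u\in C_c^\infty(\SL(n,\R))$ and $g\in\SL(n,\R)$.
\end{prop}

Lafforgue's argument for $\SL(3,\R)$ moves two singular values apart \cite{La}. We move many pairs at once, starting from a point where $|u|e^\chi$ is maximal.

Let $\ell=\mr{diag}(e^{t_1},\ldots,e^{t_n})$. A \emph{pairing} is a sequence $(a_1,b_1),\ldots,(a_j,b_j)$ of disjoint pairs of indices with $t_{a_s}\geq t_{b_s}$. Its \emph{gain} is
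$$
\gamma=\frac12\sum_{s=1}^j\sum_c\dist\big(t_c,[t_{b_s},t_{a_s}]\big),
$$
where $c$ runs over the indices outside the first $s$ pairs. For real $j\times j$ matrices $z$ and $\zeta$, put $\la z\ra=(1+|z|^2)^{1/2}$ and
\begin{gather*}
\ell_z=\ell+\sum_{k,l}z_{kl}\,e^{\max(t_{a_k},t_{b_l})}E_{a_kb_l},\qquad F(z)=u(\ell_z),\\
Q_s(\zeta)=\det\big(e^{-(t_{b_l}-t_{a_k})_+}\zeta_{kl}\big)_{k,l\leq s},\qquad Q=Q_1\cdots Q_j.
\end{gather*}
Differentiating $F$ in $z_{kl}$ amounts to replacing $u$ by its left or right derivative along $E_{a_kb_l}$. The matrices $\ell_z$ form a coset of an abelian subgroup. Hence
\begin{equation}\label{eq:smooth}
\|\partial^\alpha F\|_{A(\R^{j^2})}\leq\|u\|_{(|\alpha|)}.
\end{equation}

\begin{lem}\label{lem:gain}
There are $k$, $p$ and $C$, depending only on $n$, such that
$$
|Q(\partial)^kF(z)|\leq C\la z\ra^C\|u\|_{(p)}e^{-\gamma}.
$$
\end{lem}

\begin{proof}
Relabel the indices so that $a_s=s$ and $b_s=\bar s:=n+1-s$. Let $N$ be the group of upper unitriangular matrices whose middle block of size $n-2j$ is the identity. For $s\leq j$, we consider two kinds of minors of the matrix $(E_{ab})$, as elements of $U(\mf n)$. The minor $R_{s,c}$ has rows $1,\ldots,s-1,c$ and columns $\bar1,\ldots,\bar s$, where $s\leq c<\bar s$. The minor $R'_{s,c}$ has rows $1,\ldots,s$ and columns $\bar1,\ldots,\overline{s-1},c$, where $s<c\leq\bar s$. The entries of each minor commute. For $x\in N$,
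\begin{equation}\label{eq:minors}
\Ad(x)R_{s,c}=\sum_{s\leq a\leq c}x_{ac}R_{s,a},\qquad\Ad(x)R'_{s,c}=\sum_{c\leq b\leq\bar s}(x^{-1})_{cb}R'_{s,b}.
\end{equation}
In particular, the classical corner minors $\Delta_s=R_{s,s}=R'_{s,\bar s}$ are central. Put $\Delta=\Delta_1\cdots\Delta_j$. As a left invariant differential operator, $\Delta$ acts on $F$ as $Q(\partial)$.

We can write $\ell_z=(1+z')\ell(1+z'')$, where $z'$ and $z''$ are combinations of the $E_{a_kb_l}$ of norm at most $|z|$. These translations commute with $\Delta$ and increase $\|u\|_{(p)}$ by at most a factor $C\la z\ra^C$. So we may assume that $z=0$.

Fix $C_0$, and let $\Omega$ be the set of $x\in N$ with $|x_{s\bar s}|\leq C_0$ for all $s$. Let $\lambda$ be the regular representation of $N$. Consider the functions $P$ on $\Omega$ for which there is an identity
$$
P(x)\Delta^k\lambda(x)=\sum_\nu\varphi_\nu(x)D_\nu\lambda(x)D_\nu'
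$$
on smooth vectors, with some $k$, finitely many $D_\nu,D_\nu'\in U(\mf n)$ and bounded functions $\varphi_\nu$. As $\Delta$ is central, they form an algebra. We show by downward induction on $s$ that it contains all $x_{ab}$ with $s\leq a\leq b\leq\bar s$. For $s=j+1$ these functions are constant. For $s<c<\bar s$, the first formula in \eqref{eq:minors} reads
$$
x_{sc}\Delta_s\lambda(x)=\lambda(x)R_{s,c}-\sum_{s<a\leq c}x_{ac}R_{s,a}\lambda(x).
$$
So the algebra contains $x_{sc}$. The second formula similarly gives $(x^{-1})_{c\bar s}$, and hence $x_{c\bar s}=-\sum_{c\leq b<\bar s}x_{cb}(x^{-1})_{b\bar s}$. As $x_{s\bar s}$ is bounded, the induction is complete.

Take $P(x)=\prod(1+x_{ab}^2)$, the product being over the $E_{ab}\in\mf n$. We obtain $k$ and $q$, independent of $C_0$, with the following property. If $f'\in C_c^q(N)$ and $v=\lambda(\Delta^k*f')\xi$ for a unit vector $\xi$, then
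$$
|\la\lambda(x)v,v\ra|\leq C/P(x),\qquad x\in\Omega,
$$
where $C$ depends only on $f'$ and $C_0$.

For $f\in C_c(N)$, let $f^\ell$ be the image of the measure $f\,dx$ under $x\mapsto\ell^{-1}x\ell$. The measure $(f^**f)^\ell$ is supported in a box $B=\{|x_{ab}|\leq C_0e^{t_b-t_a}\}$ and has density at most $C/\vol(B)$. Since $t_s\geq t_{\bar s}$, we have $B\subseteq\Omega$. Therefore
$$
\|\lambda(f^\ell)v\|^2\leq\frac C{\vol(B)}\int_B\frac{dx}{P(x)}\leq C\prod_{E_{ab}\in\mf n}e^{-(t_b-t_a)_+}=Ce^{-2\gamma}.
$$
That is, $\|\lambda(f^\ell*\Delta^k*f')\|\leq Ce^{-\gamma}$.

A parametrix for a high power of the Laplacian gives finite decompositions $\delta_1=\sum D_\nu*f_\nu=\sum f_\mu'*D_\mu'$, with $D_\nu,D'_\mu\in U(\mf n)$ and $f_\nu,f'_\mu\in C_c^q(N)$. Insert them on the two sides of the distribution $\delta_\ell*\Delta^k$. This expresses $Q(\partial)^kF(0)$ as a finite sum of terms
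$$
\int_Nu_{\nu\mu}(\ell x)\,d(f_\nu^\ell*\Delta^k*f'_\mu)(x),
$$
where $u_{\nu\mu}$ is a two-sided derivative of $u$. As $N$ is amenable, $u_{\nu\mu}(\ell\,\cdot)$ has norm at most $C\|u\|_{(p)}$ in $A(N)$, and the lemma follows.
\end{proof}

The frequencies at which $Q$ is small are controlled by an $L^2$ norm.

\begin{lem}\label{lem:fourier}
Let $Q$ be a product of $j$ homogeneous polynomials $Q_s$ on $\R^d$. Suppose that each $Q_s$ has degree at most one in each variable and coefficients in $[-1,1]$, one of which is $1$. Given $k$ and $p$, there is $C=C(d,j,k,p)$ such that, for $F\in C_c^\infty(\R^d)$ and $R\geq1$,
$$
|F(0)|\leq\frac CR\|\la z\ra^{-2/5}F\|_2+CR^C\|\la z\ra^{-p}Q(\partial)^kF\|_\infty+C\int_{|\zeta|\geq R}|\hat F(\zeta)|\,d\zeta.
$$
\end{lem}

\begin{proof}
We have $\int_{-2R}^{2R}|ax+b|^{-9/10}dx\leq CR|a|^{-9/10}$. Applying this successively to the variables of a monomial with coefficient $1$ shows that the set $\{|\zeta|\leq2R,\ |Q_s|\leq2\epsilon\}$ has measure at most $CR^d\epsilon^{9/10}$.

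Let $\psi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Take $\epsilon=R^{-20(d+1)}$ and put
$$
m_1(\zeta)=\psi(|\zeta|/R)\prod_s\big(1-\psi(Q_s(\zeta)/\epsilon)\big),\qquad m_0(\zeta)=\psi(|\zeta|/R)-m_1(\zeta).
$$
The function $m_0$ is bounded, its support has measure at most $CR^d\epsilon^{9/10}$, and $|\nabla m_0|\leq CR^d/\epsilon$. Interpolating between $L^2$ and the Sobolev space $H^1$ gives
$$
\|m_0\|_{H^{2/5}}\leq CR^{d/2}\epsilon^{9/20}(R^d/\epsilon)^{2/5}\leq C/R.
$$
So $\int m_0\hat F$ is bounded by the first term. Each derivative of $m_1/Q^k$ is bounded by a constant times a power of $R$. Its Fourier transform therefore has norm at most $CR^C$ in $L^1(\la z\ra^pdz)$, and $\int m_1\hat F$ is bounded by the second term. The rest of $\int\hat F$ is bounded by the third.
\end{proof}

Let $v_0\geq\cdots\geq v_{2J+1}$ be the numbers $t_i$ with the middle $A$ of them left out, so that $d_k=v_k-v_{2J+1-k}$ for $k\leq J$. We use two pairings:
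$$
\text{I:}\ \ (v_1,v_2),\ldots,(v_{2J-1},v_{2J}),\qquad\text{II:}\ \ (v_0,v_1),\ldots,(v_{2J},v_{2J+1}).
$$
In both, the pairs are ordered from the center outwards, each pair in the lower half coming just before its mirror image. Thus $(v_0,v_1)$ is the last pair of II.

\begin{lem}\label{lem:pairings}
We have $\gamma\geq\chi(\ell)+d_0/16$ for pairing \textup{I} if $d_1-d_2\leq d_0/20$, and for pairing \textup{II} otherwise.
\end{lem}

\begin{proof}
Let $\mathcal K$ be the set of $k\in\{1,\ldots,J\}$ such that $(v_{k-1},v_k)$ is a pair. For $k\in\mathcal K$, this pair and its mirror image contribute at least
$$
Ad_k+\sum_{i=0}^{k-2}(2d_i-d_{k-1}+d_k)
$$
to $2\gamma$. The pair $(v_J,v_{J+1})$, if present, contributes $\sum_{i<J}(d_i-d_J)$. Let $\Phi$ be the sum of these expressions minus $2\chi$. It is a linear function of $(d_0,\ldots,d_J)$.

Let $\Phi_l$ be its value when $d_0=\cdots=d_l=1$ and the other $d_i$ vanish. At that point $2\chi=(l+1)(J-l)+(l+1)^2/2-3/4$, and so
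$$
\Phi_l=\sum_{k\in\mathcal K,\ k\leq l}(2k-2+A)-\frac{(l+1)^2}2+\frac34-1_{\mathcal K}(l+1).
$$
This gives
\begin{align*}
\text{I:}\quad&\Phi_{2q}\geq(A-2)q+\tfrac14,&&\Phi_{2q+1}\geq(A-4)q-\tfrac94,\\
\text{II:}\quad&\Phi_{2q}\geq(A-4)q-\tfrac34,&&\Phi_{2q-1}\geq(A-2)q+\tfrac34.
\end{align*}
In general $\Phi=\sum_l\Phi_l(d_l-d_{l+1})$, where $d_{J+1}$ is read as $0$. Hence $\Phi\geq\frac14d_0-\frac52(d_1-d_2)$ for I, and $\Phi\geq-\frac34d_0+(A-\frac12)(d_1-d_2)$ for II. Since $A\geq18$, we have $\Phi\geq d_0/8$ in the stated cases.
\end{proof}

We need one more ingredient. For $g\in\GL(2J,\R)$ with singular values $e^{\tau_a}$, write $\rho(g)=\frac12\sum_{a<b}|\tau_a-\tau_b|$. Let $\ell'$ be a diagonal block of $\ell$ of size $2J$, with a pairing that uses all its indices. Then, for every $\epsilon>0$,
\begin{equation}\label{eq:HC}
\int e^{-\rho(\ell'_z)}\la z\ra^{-\epsilon}\,dz\leq C(1+d_0)^Ce^{-\rho(\ell')}.
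\end{equation}
To see this, normalize $\det\ell'=1$. For a parabolic subgroup with Levi factor $L$, unipotent radical $N$ and modulus $\delta(l)=|\det\Ad(l)|_{\mf n}|$, Harish-Chandra's estimate (\cite[Lemma~21]{HC}, \cite[Theorem~7.2.1]{Wa}) says that, for large $q$,
$$
\delta(l)^{1/2}\int_N\Xi(lx)(1+|lx|)^{-q}\,dx\leq C\,\Xi_L(l),\qquad l\in L.
$$
We apply it to the parabolic subgroup with blocks $\{a_k\}$ and $\{b_l\}$. In our coordinates, $\delta(\ell')^{1/2}dx=\prod_{k,l}e^{|t_{a_k}-t_{b_l}|/2}dz$ and $(1+|\ell'_z|)^q\leq C(1+d_0)^q\la z\ra^\epsilon$. So \eqref{eq:HC} follows from \eqref{eq:xi}.

\begin{proof}[Proof of Proposition~\ref{prop:pointwise}]
Assume $\|u\|_{(p)}\leq1$, where $p$ is large enough for the finitely many differentiations below. Since $u$ has compact support, $|u|e^\chi$ attains a maximum $M$. Translating $u$ on both sides by $\mr{SO}(n)$ changes $\|u\|_{(p)}$ by a bounded factor, so we may assume that the maximum is attained at $\ell$, with $t_1\geq\cdots\geq t_n$. We must bound $M$ by a constant. Put $M_0=|u(\ell)|=Me^{-\chi(\ell)}$.

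We have $\chi=\sum c_it_i$ with $c_1\geq\cdots\geq c_n$. By the rearrangement inequality, any other assignment of the $c_i$ to the singular values gives a lower bound for $\chi$. For a block diagonal matrix, we assign to each block the coefficients of its own indices, in decreasing order. This will be used to bound $|u|\leq Me^{-\chi}$.

\emph{Case $d_1-d_2\leq d_0/20$.} Use pairing I, and let $\ell'$ be the block of $v_1,\ldots,v_{2J}$. Its coefficients are those of $\rho/2$, so
$$
|F(z)|\leq M_0\,e^{-(\rho(\ell'_z)-\rho(\ell'))/2}.
$$
Put $F_1=F$ and $\tilde Q=Q$, and let $k'$ be the number $k$ of Lemma~\ref{lem:gain}.

\emph{Case $d_1-d_2>d_0/20$.} Composing $u$ with the inverse transpose if necessary, we may assume that $v_1-v_2\geq d_0/40$. Use pairing II. Let $\zeta_*$ be the last diagonal variable, and put $\tilde Q=Q_1\cdots Q_J\cdot Q_J$. In the determinant $Q_{J+1}$, the off-diagonal entries of the last column have coefficients at most $e^{-d_0/40}$. So $Q-\zeta_*\tilde Q$ has coefficients $O(e^{-d_0/40})$. By the binomial theorem,
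$$
(\zeta_*\tilde Q)^{k'}=Q^kQ'+Q'',
$$
where $Q'$ has bounded coefficients and those of $Q''$ are $O(e^{-(k'-k)d_0/40})$. As $\gamma\leq n^2d_0$, we can choose $k'$, depending only on $n$, so that the latter are $O(e^{-\gamma})$. Lemma~\ref{lem:gain}, applied to derivatives of $u$, and \eqref{eq:smooth} then give
\begin{equation}\label{eq:split}
|\partial_*^{k'}\tilde Q(\partial)^{k'}F(z)|\leq C\la z\ra^Ce^{-\gamma}.
\end{equation}

Restrict $F$ to block diagonal matrices $(z,y)$, where $z$ is now $J\times J$ and $y\in\R$. Let $\ell'$ be the block of $v_2,\ldots,v_{2J+1}$. Up to a common shift, its coefficients are those of $\rho/2$, except that the last is larger by $3/8$. Also $\|(\ell'_z)^{-1}\|\leq C\la z\ra\|\ell'^{-1}\|$. The two coefficients of the block of $v_0,v_1$ differ by $1/8$, and that block has norm at least $e^{v_0}\la y\ra$. Hence
$$
|F(z,y)|\leq CM_0\,\la y\ra^{-1/8}\la z\ra^{3/8}\,e^{-(\rho(\ell'_z)-\rho(\ell'))/2}.
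$$
Define
$$
F_1(z)=\sum_{i=0}^{k'}(-1)^i\binom{k'}iF(z,iT),
$$
where the constant $T$ is so large that $|F_1(0)|\geq M_0/2$. Up to sign, $F_1(z)$ is the integral of $\partial_*^{k'}F(z,y_1+\cdots+y_{k'})$ over $[0,T]^{k'}$, so \eqref{eq:split} bounds $\tilde Q(\partial)^{k'}F_1$.

\emph{Conclusion.} In both cases $|F_1(0)|\geq M_0/2$. Since $3/8<2/5$, the estimate \eqref{eq:HC} gives
$$
\|\la z\ra^{-2/5}F_1\|_2\leq C(1+d_0)^CM_0.
$$
By Lemma~\ref{lem:pairings},
$$
|\tilde Q(\partial)^{k'}F_1(z)|\leq C\la z\ra^Ce^{-\chi(\ell)-d_0/16}.
$$
By \eqref{eq:smooth}, $\int_{|\zeta|\geq R}|\hat F_1|\leq C_qR^{-q}$ for $q\leq p$. Lemma~\ref{lem:fourier} with $R=e^{\eta d_0}$ now yields
$$
M\leq C(1+d_0)^Ce^{-\eta d_0}M+Ce^{(C\eta-1/16)d_0}+C_qe^{\chi(\ell)-q\eta d_0}.
$$
The constant $C$ in the exponent does not depend on $\eta$ or $q$. Choose $\eta>0$ with $C\eta\leq1/16$. Since $\chi(\ell)\leq n^2d_0$, the last term is bounded if we choose $q\geq n^2/\eta$. When $d_0$ exceeds a constant, the first term is at most $M/2$, and $M$ is bounded. Otherwise, $M\leq\|u\|_\infty e^{\chi(\ell)}$ is bounded as well.
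\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sln}]
The upper bound is contained in Theorem~\ref{thm:main}. The universal cover of $\SL(n,\R)$ is a double cover and maps properly to $G$. By \eqref{eq:proper}, it suffices to prove the lower bound for $G=\SL(n,\R)$.

Let $\phi$ be as in Section~2. If $u$ is a compactly supported multiplier, then $\|\phi*u*\phi\|_{(p)}\leq C\|u\|_{B_2}$. If $u\to1$ locally uniformly on $\{|g|<r\}$, then $\phi*u*\phi\to1$ on $\{|g|\leq r-3\}$. So for $r\geq3$, Proposition~\ref{prop:pointwise} gives $\Lambda_G(r)\geq C^{-1}e^{\|c\|(r-3)}$, where $\|c\|$ is the Euclidean norm of $(c_1,\ldots,c_n)$. The $c_i$ include the coefficients of $\rho/2$ for $\SL(2J,\R)$. Hence $\|c\|\geq h(2J)/4\geq h(n-21)/4$. For $r<3$, use $\Lambda_G(r)\geq1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} B.~Battseren, \emph{On the growth of Fourier multipliers}, arXiv:2011.00146.

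\bibitem{BK} Y.~Benoist and T.~Kobayashi, \emph{Tempered reductive homogeneous spaces}, J. Eur. Math. Soc. \textbf{17} (2015), 3015--3036.

\bibitem{CDSW} M.~Cowling, B.~Dorofaeff, A.~Seeger and J.~Wright, \emph{A family of singular oscillatory integral operators and failure of weak amenability}, Duke Math. J. \textbf{127} (2005), 429--486.

\bibitem{CH} M.~Cowling and U.~Haagerup, \emph{Completely bounded multipliers of the Fourier algebra of a simple Lie group of real rank one}, Invent. Math. \textbf{96} (1989), 507--549.

\bibitem{CHH} M.~Cowling, U.~Haagerup and R.~Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem{Do} A.~H. Dooley, \emph{Transferring $L^p$ multipliers}, Ann. Inst. Fourier \textbf{36} (1986), no.~4, 107--136.

\bibitem{GV} R.~Gangolli and V.~S. Varadarajan, \emph{Harmonic analysis of spherical functions on real reductive groups}, Springer, 1988.

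\bibitem{HdL} U.~Haagerup and T.~de Laat, \emph{Simple Lie groups without the Approximation Property}, Duke Math. J. \textbf{162} (2013), 925--964.

\bibitem{Han} M.~L. Hansen, \emph{Weak amenability of the universal covering group of $\mr{SU}(1,n)$}, Math. Ann. \textbf{288} (1990), 445--472.

\bibitem{HC} Harish-Chandra, \emph{Discrete series for semisimple Lie groups. II}, Acta Math. \textbf{116} (1966), 1--111.

\bibitem{K1} S.~Knudby, \emph{Weak amenability and simply connected Lie groups}, Kyoto J. Math. \textbf{56} (2016), 689--700.

\bibitem{K2} S.~Knudby, \emph{Weak amenability of Lie groups made discrete}, Pacific J. Math. \textbf{297} (2018), 101--116.

\bibitem{La} V.~Lafforgue, \emph{Un renforcement de la propri\'et\'e (T)}, Duke Math. J. \textbf{143} (2008), 559--602.

\bibitem{LdS} V.~Lafforgue and M.~de la Salle, \emph{Noncommutative $L^p$-spaces without the completely bounded approximation property}, Duke Math. J. \textbf{160} (2011), 71--116.

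\bibitem{Oz1} N.~Ozawa, \emph{Weak amenability of hyperbolic groups}, Groups Geom. Dyn. \textbf{2} (2008), 271--280.

\bibitem{Oz2} N.~Ozawa, \emph{Examples of groups which are not weakly amenable}, Kyoto J. Math. \textbf{52} (2012), 333--344.

\bibitem{PRS} J.~Parcet, \'E.~Ricard and M.~de la Salle, \emph{Fourier multipliers in $\SL_n(\R)$}, Duke Math. J. \textbf{171} (2022), 1235--1297.

\bibitem{Pi} G.~Pisier, \emph{Similarity problems and completely bounded maps}, 2nd ed., Lecture Notes in Math. 1618, Springer, 2001.

\bibitem{PW} W.~Pusz and S.~L. Woronowicz, \emph{Functional calculus for sesquilinear forms and the purification map}, Rep. Math. Phys. \textbf{8} (1975), 159--170.

\bibitem{Ta} M.~Takesaki, \emph{Theory of operator algebras I}, Springer, 1979.

\bibitem{Wa} N.~R. Wallach, \emph{Real reductive groups I}, Academic Press, 1988.

\end{thebibliography}

\end{document}
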